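\documentclass[12pt]{amsart}
\usepackage{a4wide, amssymb, times}
\usepackage[colorlinks, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The Fekete points on the sphere do not crystallize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maximizers of the Vandermonde determinant of the spherical
polynomials at the scale of their mutual distances. We prove that if every point
is displaced by a vector $v$ at this scale, then its mean distance to the other
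points is at least $|K(v)|$, where $K$ is the normalized Fourier transform of the
ball. The case $v=0$ is the equidistribution theorem of Marzo and
Ortega-Cerd\`a. It follows that, in every dimension greater than one, no scaling
limit of the Fekete points of the sphere has a period or is a simple
quasicrystal. The same holds in the interior of the ball and of the simplex.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi_L$ be the space of restrictions to $\S^d$ of the complex polynomials of
degree at most $L$, and let $\pi_L\sim 2L^d/d!$ be its dimension. Given a basis
$p_1,\dots,p_{\pi_L}$, a set $\Z(L)=\{z_{L1},\dots,z_{L\pi_L}\}$ at which
\[
|\Delta(x_1,\dots,x_{\pi_L})|=|\det(p_i(x_j))_{i,j}|
\]
is largest is a set of Fekete points of degree $L$. We fix one such set for each
$L$.

On the circle these points are equally spaced. For $d\ge2$, Marzo and
Ortega-Cerd\`a \cite{MO} proved that they equidistribute with respect to the
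normalized surface measure $\tilde\sigma$. They showed that a small relative
change of the degree turns them into a Marcinkiewicz-Zygmund array or into an
interpolating array, and then used the density conditions of \cite{Marzo}. The
macroscopic distribution is now understood in great generality, see \cite{BBW},
and see \cite{LO,DMN} for rates of convergence.

These results do not describe the pattern that the points form at the scale
$1/L$. It would be natural to expect a crystal, since the Fekete points are meant
to replace the roots of unity. A crystal is indeed what one finds for tensor
product polynomials on the cube \cite{BTW}. For the logarithmic energy, which
defines the \emph{elliptic} Fekete points of $\S^2$, the recent preprints
\cite{OpenAI,MS} show that the hexagonal lattice is the optimal pattern. We will
prove that the Fekete points of the sphere never crystallize when $d\ge2$.

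The reason is an explicit inequality. Let $B$ be the closed unit ball of $\R^d$
and let
\[
K(v)=\frac1{|B|}\int_B e^{i\la\xi,v\ra}\,d\xi
=\Gamma(d/2+1)\Bigl(\frac2{|v|}\Bigr)^{d/2}J_{d/2}(|v|).
\]
Given a continuous tangent vector field $V$ on $\S^d$, we move each Fekete point
by $V/L$ and record how far it lands from all the others:
\[
\eta_{Lj}=\min\Bigl\{1,\ L\min_{i\ne j}
d\bigl(\exp_{z_{Lj}}(V(z_{Lj})/L),\,z_{Li}\bigr)\Bigr\}.
\]
Here $d(\cdot,\cdot)$ is the geodesic distance.

\begin{theorem}\label{global}
For every continuous tangent field $V$ and every continuous function $\phi\ge0$,
\[
\liminf_{L\to\infty}\frac1{\pi_L}\sum_{j=1}^{\pi_L}\phi(z_{Lj})\,\eta_{Lj}
\ge\int_{\S^d}\phi\,|K(V)|\,d\tilde\sigma .
\]
\end{theorem}

The Fekete points are at least $\pi/(2L)$ apart \cite{Reimer}. Hence
$\eta_{Lj}=1$ when $V=0$, and in that case the theorem is equivalent to the
equidistribution. We will deduce it from a stronger statement that holds around
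every point of the sphere.

\subsection{Weak limits and periods}

For $g\in SO(d+1)$ we use the magnified normal coordinates
\[
\Phi_{L,g}(x)=g\Bigl(\frac{x}{|x|}\sin\frac{|x|}L,\ \cos\frac{|x|}L\Bigr),
\qquad x\in\R^d,\quad |x|<\pi L .
\]
The following notion goes back to Beurling \cite{Beurling}.

\begin{definition}
A closed set $\Lambda\subset\R^d$ is a weak limit of the Fekete points if there
are $L_k\to\infty$ and $g_k\in SO(d+1)$ such that the sets
$\Lambda_k=\Phi_{L_k,g_k}^{-1}(\Z(L_k))$ satisfy
\[
\Lambda_k\cap RB\subset\Lambda+\varepsilon B,\qquad
\Lambda\cap RB\subset\Lambda_k+\varepsilon B
\]
for every $R,\varepsilon>0$ and all $k\ge k(R,\varepsilon)$.
\end{definition}

The sets $\Lambda_k$ are $\pi/2$-separated, so any choice of $L_k$ and $g_k$
gives a weak limit along a subsequence. For $\lambda\in\Lambda$ and $v\in\R^d$ we
put
\[
\eta_v(\lambda)=\min\{1,\ \dist(\lambda+v,\Lambda\setminus\{\lambda\})\}.
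\]

\begin{theorem}\label{local}
There are constants $C$ and $R_0$, depending only on $d$, such that for every
weak limit $\Lambda$, every cube $Q$ of side $R\ge R_0$ and every $v$ with
$|v|\le R^{2/3}$,
\[
\frac1{\#(\Lambda\cap Q)}\sum_{\lambda\in\Lambda\cap Q}\eta_v(\lambda)
\ge |K(v)|-CR^{-1/8}.
\]
\end{theorem}

Thus $K$ must vanish at every nonzero period of $\Lambda$. When $d=1$ we have
$K(v)=\sin v/v$, and there is no conflict with $\Lambda=\pi\mathbb Z$. In higher
dimension the inequality excludes periods, and also almost periods that are too
accurate.

\begin{definition}
Let $\Gamma\subset\R^d\times\R$ be a lattice such that the first projection is
injective on $\Gamma$ and the second has dense image, and let $I$ be a bounded
interval of positive length. Any translate of
$\{x:(x,t)\in\Gamma,\ t\in I\}$ is called a simple quasicrystal.
\end{definition}

\begin{theorem}\label{aperiodic}
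Let $d\ge2$. No weak limit of the Fekete points is invariant under a nonzero
translation, and none is a simple quasicrystal.
\end{theorem}

The closest earlier results concern bases of exponentials. The zeros of $K$ were
used in \cite{IKP} to show that $L^2(B)$ has no orthogonal basis of exponentials
when $d\ge2$. Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} have just proved that
it has no such Riesz basis either, and Huang \cite{Huang} has transferred this to
the sphere. These theorems say that no choice of nodes is uniformly well
conditioned, but they do not say which patterns the Fekete points can form. The
sampling and interpolation properties found in \cite{MO} cannot give all of
Theorem~\ref{aperiodic} either, because the simple quasicrystals of the right
density have their Euclidean counterparts \cite{MM}.

Our method is to estimate $\det(I+zT)$ in two ways, where $T$ is the matrix of a
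translation in the Lagrange basis. The maximality of the Vandermonde determinant
gives an upper bound in terms of $\eta_v$. The invariance of the band-limited
functions under translations gives a lower bound in terms of $K(v)$.

We also obtain a strict improvement of the upper bound in \cite{MO} for the
separation of the points on $\S^2$. We do not reach the value $\pi/L$ suggested
there on the basis of the computations in \cite{SW}, and we obtain no new bound
for the Lebesgue constants. Quasicrystals projected from a lattice of rank larger
than $d+1$ are not covered.

Section~2 contains the proof of Theorem~\ref{local}. The geometric consequences,
including those for the ball and the simplex, are in Section~3.

\section{Fekete points, Lagrange functions, determinants}

Let $\B$ be the space of bounded continuous functions on $\R^d$ whose Fourier
transform is supported in $B$, with the supremum norm. By Bernstein's inequality,
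\begin{equation}\label{bernstein}
|f(x)-f(y)|\le|x-y|\,\|f\|_\infty,\qquad f\in\B .
\end{equation}
We first collect all that will be used about the Fekete points in the proof of
Theorem~\ref{local}.

\begin{proposition}\label{axioms}
Every weak limit $\Lambda$ is $\pi/2$-separated, and there are functions
$\ell_\lambda\in\B$, $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}
\item[(a)] $\ell_\lambda(\lambda)=1$, and $\ell_\lambda$ vanishes at the other
points of $\Lambda$.
\item[(b)] $|\det(\ell_{\lambda_i}(x_j))_{i,j=1}^n|\le1$ for all $n\ge1$,
$\lambda_1,\dots,\lambda_n\in\Lambda$ and $x_1,\dots,x_n\in\R^d$.
\item[(c)] If $f$ is a Schwartz function whose Fourier transform is supported in
the interior of $B$, then $f=\sum_{\lambda\in\Lambda}f(\lambda)\ell_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the index $k$. After rotating $\Z(L)$ we may assume that $g$ is the
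identity, and we write $\Phi_L$ for the chart. The separation passes to the
limit.

Let $\ell_{Lj}$ be the Lagrange polynomials of $\Z(L)$. If in $\Delta(\Z(L))$ we
replace the nodes of indices $j_1,\dots,j_n$ by points $w_1,\dots,w_n$, the
determinant is multiplied by $\det(\ell_{Lj_a}(w_b))_{a,b}$. By maximality all
these minors have modulus at most one. In particular $|\ell_{Lj}|\le1$, and the
functions $\ell_{Lj}\circ\Phi_L$ are $1$-Lipschitz by Bernstein's inequality on
great circles. For each $\lambda\in\Lambda$ choose $j=j(L)$ with
$\Phi_L^{-1}(z_{Lj})\to\lambda$. Along a diagonal subsequence,
$\ell_{Lj}\circ\Phi_L$ converges locally uniformly to a function $\ell_\lambda$,
for every $\lambda$. These functions satisfy (a) and (b).

Every line of $\R^d$, with unit speed, is the locally uniform limit of the
preimages under $\Phi_L$ of great circles run with speed $1/L$. Along such a
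circle $\ell_{Lj}$ is a trigonometric sum, bounded by one, with frequencies in
$[-1,1]$. Hence the restriction of $\ell_\lambda$ to any line has spectrum in
$[-1,1]$. The spectrum of $\ell_\lambda$ is then contained in
$\{|\la\xi,e\ra|\le1\}$ for every unit vector $e$, so $\ell_\lambda\in\B$.

For (c) we use a peaking factor, as in \cite{MO}. Take $\xi\ne0$ and
$\varepsilon>0$ with $|\xi|+(d+1)\varepsilon\le1$. Write the points of $\S^d$ as
$z=(z',\cos\theta)$, put $s=[\varepsilon L]$, and let
\[
q_L(z)=\Bigl(\cos\theta+i\Bigl\la z',\frac{\xi}{|\xi|}\Bigr\ra\Bigr)^{[L|\xi|]}
\Bigl(\frac{\sin((s+1/2)\theta)}{(2s+1)\sin(\theta/2)}\Bigr)^{d+1}.
\]
Then $q_L\in\Pi_L$, $|q_L(\Phi_L(x))|\le C_\varepsilon(1+|x|)^{-d-1}$, and
locally uniformly
\[
q_L(\Phi_L(x))\to e^{i\la\xi,x\ra}h(\varepsilon x),\qquad
h(x)=\Bigl(\frac{\sin|x|}{|x|}\Bigr)^{d+1}.
\]
By the separation, the tails of the sum $q_L=\sum_jq_L(z_{Lj})\ell_{Lj}$ are
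small uniformly in $L$. A possible node at $\theta=\pi$ contributes
$O(L^{-d-1})$. In the limit,
\[
e^{i\la\xi,x\ra}h(\varepsilon x)=\sum_{\lambda\in\Lambda}
e^{i\la\xi,\lambda\ra}h(\varepsilon\lambda)\ell_\lambda(x).
\]
For small $\varepsilon$ we may integrate this against $\hat f(\xi)$, which gives
(c) for $f(x)h(\varepsilon x)$. We then let $\varepsilon\to0$.
\end{proof}

Property (b) improves itself to an inequality of Hadamard type.

\begin{lemma}\label{hadamard}
If $F\subset\Lambda$ is finite and $\nu_\lambda$, $\lambda\in F$, are bounded
linear functionals on $\B$, then
\[
|\det(\nu_\lambda(\ell_\mu))_{\lambda,\mu\in F}|\le
\prod_{\lambda\in F}\|\nu_\lambda\| .
\]
\end{lemma}

\begin{proof}
For point evaluations this is (b). We replace the evaluations by the functionals
$\nu_\lambda$ one row at a time. At each step the determinant, as a function of
the point in the row to be replaced, is an element of $\B$. It is bounded by the
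product of the norms of the functionals already inserted, and applying
$\nu_\lambda$ to it gives the next determinant.
\end{proof}

From now on $C$ denotes constants that depend only on $d$. Let $Q$ be a cube of
large side $R$, let $|v|\le R^{2/3}$, and put
\[
F=\Lambda\cap Q,\qquad n=\#F,\qquad
T=\bigl(\ell_\mu(\lambda+v)\bigr)_{\lambda,\mu\in F}.
\]
We start with the upper bound.

\begin{lemma}\label{upper}
If $|z|=r\le1/2$, then
\[
\log|\det(I+zT)|\le r\sum_{\lambda\in F}\eta_v(\lambda)+3r^2n+CrR^{d-1/3}.
\]
\end{lemma}

\begin{proof}
We define a partial map $\tau$ of $F$ into itself. If $\eta_v(\lambda)<1$ and
this distance is attained at a point of $F\setminus\{\lambda\}$, let
$\tau(\lambda)$ be such a point. Otherwise $\tau(\lambda)$ is undefined. Let $P$
be the matrix with ones at the entries $(\lambda,\tau(\lambda))$ and zeros
elsewhere. Its trace is zero and its eigenvalues have modulus at most one. Since
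$\log|1+w|\le\operatorname{Re}w+|w|^2/2$, we get
\begin{equation}\label{detP}
\log|\det(I+zP)|\le r^2n/2 .
\end{equation}

Let $\ev_x$ be the evaluation at $x$. Put
$e_\lambda=\ev_{\lambda+v}-\ev_{\tau(\lambda)}$ if $\tau(\lambda)$ is defined,
and $e_\lambda=\ev_{\lambda+v}$ if it is not. By (a),
$T-P=(e_\lambda(\ell_\mu))_{\lambda,\mu}$. By \eqref{bernstein} we always have
$\|e_\lambda\|\le1$, and $\|e_\lambda\|\le\eta_v(\lambda)$ unless $\lambda$ is
within distance $|v|+1$ of $\partial Q$. There are at most $CR^{d-1/3}$ such
points. Now
\[
(I+zP)^{-1}(I+zT)=I+z\sum_{k\ge0}(-z)^kP^k(T-P)
=\bigl(\nu_\lambda(\ell_\mu)\bigr)_{\lambda,\mu},
\]
where
\[
\nu_\lambda=\ev_\lambda+z\sum_{k\ge0}(-z)^ke_{\tau^k(\lambda)}
\]
and the undefined terms are omitted. We have
$\|\nu_\lambda\|\le1+r\|e_\lambda\|+2r^2$. The result follows from
Lemma~\ref{hadamard} and \eqref{detP}.
\end{proof}

For the lower bound we show that the exponentials diagonalize $T$ up to an error
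of small rank. The count of points that we get on the way is a form of Landau's
density conditions \cite{Landau}. We write $\rho=|B|/(2\pi)^d$. A number or a
matrix is \emph{negligible} if its norm is at most $C_MR^{-M}$ for every $M$,
with $C_M$ depending only on $M$ and $d$.

\begin{lemma}\label{structure}
We have $n=\rho R^d+O(R^{d-1/3})$. Moreover, there is an integer
$m=n-O(R^{d-1/3})$ and a decomposition
\[
T=U\Theta G+A+E
\]
with the following properties. The matrices $U$ and $G$ have sizes $n\times m$
and $m\times n$, and $GU=I$. The matrix $\Theta$ is diagonal and unitary, with
\[
\operatorname{tr}\Theta=nK(v)+O(R^{d-1/3}).
\]
The rank of $A$ is $O(R^{d-1/3})$, the norms of $U$, $G$ and $A$ are at most
$R^C$, and $E$ is negligible.
\end{lemma}

\begin{proof}
The conclusions of Proposition~\ref{axioms} are invariant under isometries, so we
may assume that $Q=Q_R$, where $Q_s=[-s/2,s/2]^d$. Put $W=R^{2/3}$ and
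$\varepsilon=R^{-1/3}$. Fix a Schwartz function $\varphi$ with integral one and
spectrum in $B$, and let $\psi_s$ be the convolution of $\chi_{Q_s}$ with
$\varepsilon^d\varphi(\varepsilon\,\cdot)$. It has spectrum in $\varepsilon B$,
and
\[
|\psi_s(x)-\chi_{Q_s}(x)|\le C_M(1+\varepsilon\dist(x,\partial Q_s))^{-M}.
\]
Since $\varepsilon W=R^{1/3}$, this difference is negligible at distance at least
$W$ from $\partial Q_s$. For $s\le2R$ so is its sum over any $\pi/2$-separated
set of such points. By the separation we know already that $n\le CR^d$, so
matrices of this size with negligible entries are negligible.

For $\lambda\in F$ we periodize $\psi_{R+2W}\ell_\lambda$ over the lattice
$(R+4W)\mathbb Z^d$. The result is a trigonometric polynomial with frequencies in
$\frac{2\pi}{R+4W}\mathbb Z^d\cap(1+\varepsilon)B$. By (a), the matrix of the
values of these $n$ polynomials on $F$ is the identity up to a negligible error.
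They are therefore linearly independent, and counting the frequencies gives
\begin{equation}\label{nupper}
n\le\rho R^d+CR^{d-1/3}.
\end{equation}

Next let
\[
\Xi=\frac{2\pi}{R-4W}\mathbb Z^d\cap(1-2\varepsilon)B,\qquad
m=\#\Xi=\rho R^d+O(R^{d-1/3}).
\]
For $\xi\in\Xi$ the function $f_\xi(x)=\psi_{R-2W}(x)e^{i\la\xi,x\ra}$ has
spectrum in $(1-\varepsilon)B$. By (c) and the bound $|\ell_\mu|\le1$,
\begin{equation}\label{repr}
f_\xi(x)=\sum_{\mu\in F}f_\xi(\mu)\ell_\mu(x)+\text{negligible},
\end{equation}
uniformly in $x\in\R^d$. Define
\[
U_{\mu\xi}=f_\xi(\mu),\qquad
G'_{\xi\mu}=\frac1{|Q_{R-4W}|}\int_{Q_{R-4W}}\ell_\mu(x)e^{-i\la\xi,x\ra}\,dx .
\]
On $Q_{R-4W}$ the exponentials with frequencies in $\Xi$ are orthogonal and
$\psi_{R-2W}-1$ is negligible. Thus \eqref{repr} shows that $G'U-I$ is
negligible, and $G=(G'U)^{-1}G'$ is a left inverse of $U$. In particular
$m\le n$. Together with \eqref{nupper} this proves the claims about $n$ and $m$.
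The entries of $T$, $U$ and $G'$ are bounded, so $T$, $U$ and $G$ have norm
$O(R^d)$.

Let $\Theta=\operatorname{diag}(e^{i\la\xi,v\ra})_{\xi\in\Xi}$. Comparing a
Riemann sum with its integral we find
\[
\frac1m\operatorname{tr}\Theta=K(v)+O(\varepsilon+|v|/R)=K(v)+O(R^{-1/3}).
\]
By \eqref{repr}, $(TU)_{\lambda\xi}=f_\xi(\lambda+v)$ up to a negligible error.
If $\lambda\in Q_{R-6W}$, then both $\lambda$ and $\lambda+v$ lie in $Q_{R-4W}$,
so $f_\xi(\lambda+v)-f_\xi(\lambda)e^{i\la\xi,v\ra}$ is negligible. Hence all but
$O(R^{d-1/3})$ rows of $TU-U\Theta$ are negligible. It remains to write
\[
T=U\Theta G+(TU-U\Theta)G+T(I-UG)
\]
and to note that $I-UG$ has rank $n-m$.
\end{proof}

We cannot simply take traces in this decomposition, because $A$ may have very
large eigenvalues. They are few, however, and so they have little effect on the
logarithm of a determinant at most values of $z$.

\begin{lemma}\label{lower}
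For every $0<r\le1/2$ there is a complex number $z$ with $|z|=r$ such that
\[
\log|\det(I+zT)|\ge rn|K(v)|-2r^2n-Cr^{-1/2}R^{d-1/3}\log R .
\]
\end{lemma}

\begin{proof}
Let $|z|\le1/2$. Since $GU=I$, the matrix $I+zU\Theta G$ has determinant
$\det(I+z\Theta)$ and inverse
\[
S(z)=I-zU\Theta(I+z\Theta)^{-1}G,\qquad \|S(z)\|\le R^C .
\]
Therefore
\[
\det(I+zT)=\det(I+z\Theta)\,D(z),\qquad D(z)=\det\bigl(I+zS(z)(A+E)\bigr).
\]
The singular values $s_j$ of $zS(z)(A+E)$ are at most $R^C$, and all but
$O(R^{d-1/3})$ of them are negligible. As $|D(z)|\le\prod_j(1+s_j)$, we obtain
\[
\log|D(z)|\le H:=CR^{d-1/3}\log R,\qquad |z|\le1/2 .
\]
The function $D$ is holomorphic and $D(0)=1$. By Jensen's formula the nonnegative
function $H-\log|D|$ has mean at most $H$ on the circle $|z|=r$. Hence every arc
of angle $2\sqrt r$ on this circle contains a point where
\[
\log|D(z)|\ge-\pi H/\sqrt r .
\]
We choose such a point in the arc centered at $r$ if $K(v)\ge0$, and in the arc
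centered at $-r$ if $K(v)<0$. Then
$\operatorname{Re}(zK(v))\ge r|K(v)|-r^2/2$. Since
$\log|1+w|\ge\operatorname{Re}w-|w|^2$ for $|w|\le1/2$,
\[
\log|\det(I+z\Theta)|\ge\operatorname{Re}(z\operatorname{tr}\Theta)-r^2m
\ge rn|K(v)|-2r^2n-CrR^{d-1/3}.
\]
Adding the two estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
We apply Lemma~\ref{upper} at the point $z$ given by Lemma~\ref{lower} and divide
by $rn$. As $n\simeq R^d$, this yields
\[
|K(v)|\le\frac1n\sum_{\lambda\in F}\eta_v(\lambda)+5r+Cr^{-3/2}R^{-1/3}\log R .
\]
With $r=R^{-1/8}$ the last term is $CR^{-7/48}\log R=O(R^{-1/8})$.
\end{proof}

\section{Microscopic geometry of the Fekete points}

We first return to the sphere by averaging over the rotations.

\begin{proof}[Proof of Theorem~\ref{global}]
Fix $R\ge R_0$ with $R^{2/3}\ge\max|V|$, and let
\[
\Sigma_L(g)=\sum_{z_{Lj}\in\Phi_{L,g}(Q_{R+2})}\phi(z_{Lj})\,\eta_{Lj},
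\qquad g\in SO(d+1).
\]
Fix $g$, let $w=\Phi_{L,g}(0)$, and define $v\in\R^d$ by $V(w)=g(v,0)$. Any
sequence of degrees has a subsequence along which $\Phi_{L,g}^{-1}(\Z(L))$ has a
weak limit $\Lambda$. If $\Phi_{L,g}^{-1}(z_{Lj})\to\lambda$, then
$\phi(z_{Lj})\to\phi(w)$ and $\eta_{Lj}\to\eta_v(\lambda)$. So
Theorem~\ref{local} and the count in Lemma~\ref{structure} give
\[
\liminf_{L\to\infty}\Sigma_L(g)\ge
\rho R^d\,\phi(w)\bigl(|K(V(w))|-CR^{-1/8}\bigr).
\]
On the other hand, integrating with respect to the normalized Haar measure,
\[
\int\Sigma_L(g)\,dg=\tilde\sigma\bigl(\Phi_{L,\mathrm{id}}(Q_{R+2})\bigr)
\sum_{j=1}^{\pi_L}\phi(z_{Lj})\,\eta_{Lj}.
\]
The area of $\S^d$ equals $2/(\rho\,d!)$, so the factor in front of the sum is
asymptotic to $\rho(R+2)^d/\pi_L$. We apply Fatou's lemma and then let
$R\to\infty$.
\end{proof}

\subsection{Crystals and quasicrystals}

We measure the quality of $v$ as an almost period of a weak limit $\Lambda$ by
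\[
\eta(v)=\liminf_{R\to\infty}\ \inf_Q\ \frac1{\#(\Lambda\cap Q)}
\sum_{\lambda\in\Lambda\cap Q}\eta_v(\lambda),
\]
where $Q$ runs over the cubes of side $R$. Theorem~\ref{local} says that
$\eta(v)\ge|K(v)|$. To get around the zeros of $K$ we compare $v$ with $2v$, a
device known from lattice point problems, see \cite{PS}.

\begin{corollary}\label{almost}
Let $d\ge2$. Put $\beta=(d+3)/2$ if $d\equiv1\pmod4$, and $\beta=(d+1)/2$
otherwise. There are $c,r_0>0$ such that every weak limit satisfies
\[
\eta(v)+\eta(2v)\ge|K(v)|+|K(2v)|\ge c|v|^{-\beta},\qquad |v|\ge r_0 .
\]
\end{corollary}

\begin{proof}
The first two terms of Hankel's expansion \cite[Section 7.21]{Watson} give
\[
J_{d/2}(r)=\sqrt{\frac2{\pi r}}\,\bigl(\sin\omega(r)+O(r^{-2})\bigr),\qquad
\omega(r)=r-\frac{(d-1)\pi}4+\frac{d^2-1}{8r}.
\]
Moreover,
\[
2|\sin\omega(r)|+|\sin\omega(2r)|\ge|\sin(2\omega(r)-\omega(2r))|
=\Bigl|\sin\Bigl(\frac{3(d^2-1)}{16r}-\frac{(d-1)\pi}4\Bigr)\Bigr| .
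\]
For large $r$ the last expression is bounded below by a positive constant if
$d\not\equiv1\pmod4$, and by $c/r$ if $d\equiv1\pmod 4$ and $d>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{aperiodic}]
If $v\ne0$ is a period of $\Lambda$, then $\eta(kv)=0$ for all $k\ge1$, which
contradicts Corollary~\ref{almost}.

Suppose now that $\Lambda$ is a simple quasicrystal, given by $\Gamma$ and $I$.
By Minkowski's theorem, for every $s\ge1$ there is a nonzero $(v,t)\in\Gamma$
with $|v|\le s$ and $|t|\le C_\Gamma s^{-d}$. Here $v\neq0$ by injectivity, and
$t\ne0$ because $\Lambda$ has no period. Letting $s\to\infty$, we find elements
of $\Gamma$ with $|v|\to\infty$ and $|t|\le C_\Gamma|v|^{-d}$.

For such an element, $\lambda+v\in\Lambda$ unless the last coordinate of the
lattice point above $\lambda$ lies in an interval of length $|t|$ at one end of
$I$. The density of a simple quasicrystal is the length of its interval divided
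by the covolume of $\Gamma$, see \cite{MM}. Hence $\eta(v)\le|t|/|I|$, and
likewise $\eta(2v)\le2|t|/|I|$. Thus $\eta(v)+\eta(2v)=O(|v|^{-d})$. This
contradicts Corollary~\ref{almost}, because $\beta<d$ for every $d\ge2$.
\end{proof}

The inequality also keeps $\Lambda$ at a definite distance from each lattice
$\mathcal L\subset\R^d$. Suppose that $\gamma\mapsto\gamma+u_\gamma$ is a
bijection of $\mathcal L$ onto $\Lambda$, with $u_\gamma$ bounded. Then
$\eta_v(\gamma+u_\gamma)\le|u_\gamma|+|u_{\gamma+v}|$ for every nonzero
$v\in\mathcal L$. The lower mean of $|u_\gamma|$ over large cubes is therefore at
least
\[
\frac12\max_{v\in\mathcal L\setminus\{0\}}|K(v)|>0 .
\]

\subsection{Separation}

Let $d=2$ and $\kappa=(8\pi/\sqrt3)^{1/2}=3.809\ldots$, the spacing of the
hexagonal lattice of density $\rho=1/(4\pi)$. It is shown in \cite{MO} that every
cap of radius $\alpha(\varepsilon)/L$ contains two Fekete points at distance at
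most $(\kappa+\varepsilon)/L$. No argument based on the density alone can lower
the constant $\kappa$.

\begin{corollary}
There are $c,\alpha>0$ such that, for all large $L$, every cap of radius
$\alpha/L$ in $\S^2$ contains two points of $\Z(L)$ at distance at most
$(\kappa-c)/L$.
\end{corollary}

\begin{proof}
Otherwise there are $L_k\ge k$ and caps of radius $k/L_k$ in which the points are
$(\kappa-1/k)/L_k$-separated. Their centers give a $\kappa$-separated weak limit
$\Lambda$. Each Voronoi cell of such a set has area at least
$\sqrt3\kappa^2/2=4\pi$, with equality only for the regular hexagon \cite{FT}.

By Lemma~\ref{structure} the cells have bounded diameter, and the sum of their
excess areas over $\Lambda\cap Q_R$ is $O(R^{5/3})$. Therefore $Q_R$ contains a
square of side $R^{1/10}$ on which this sum is $O(R^{-2/15})$. We translate the
centers of these squares to the origin and let $R\to\infty$ along a subsequence.
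The translates of $\Lambda$ converge to a $\kappa$-separated set all of whose
cells have area $4\pi$, that is, to a translate of a hexagonal lattice.

By Corollary~\ref{almost} this lattice has a vector $v\ne0$ with $K(v)\neq0$. On
any fixed square, the numbers $\eta_v(\lambda)$ of the translates tend to zero.
For a large enough square this contradicts Theorem~\ref{local}.
\end{proof}

\subsection{The ball and the simplex}

The Fekete points of the triangle are used as nodes in spectral element methods
\cite{TWV}, and our results apply to them too. The map
$z\mapsto(z_1,\dots,z_d)$ identifies the polynomials of degree at most $L$ on the
ball with the elements of $\Pi_L$ that are even in $z_{d+1}$. For even $L$, the
map $z\mapsto(z_1^2,\dots,z_d^2)$ identifies the polynomials of degree at most
$L/2$ on the simplex with the elements of $\Pi_L$ that are even in every
variable. We lift the Fekete points to the closed upper hemisphere in the first
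case and to the closed positive orthant of $\S^d$ in the second, and we call this
region $\Omega$. A weak limit of the lifted points is \emph{interior} if the
centers $\Phi_{L_k,g_k}(0)$ stay in a compact subset of the interior of $\Omega$.

\begin{corollary}
Theorems~\ref{local} and~\ref{aperiodic} hold for the interior weak limits of the
Fekete points of the ball and of the simplex.
\end{corollary}

\begin{proof}
It suffices to check Proposition~\ref{axioms}. The lifted Lagrange polynomials
and their minors are bounded by one on the whole sphere. A real trigonometric
polynomial of degree $L$ has no zero at distance less than $\pi/(2L)$ from a
point where its modulus is largest (M.~Riesz). This gives the separation, and
(a), (b) and $\ell_\lambda\in\B$ follow as before.

For (c), take $q_L$ peaking at the center of the chart, and apply the Lagrange
formula to the sum of $q_L$ and its images under the relevant changes of sign.
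Each of these other images peaks at a distance from $\Omega$ that is bounded
below, so it is $O(L^{-d-1})$ on $\Omega$. There are $O(L^d)$ nodes, and hence
these terms disappear in the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBW} R.~Berman, S.~Boucksom and D.~Witt Nystr\"om, \emph{Fekete points
and convergence towards equilibrium measures on complex manifolds}, Acta Math.
\textbf{207} (2011), 1--27.

\bibitem{Beurling} A.~Beurling, \emph{The collected works of Arne Beurling},
Vol.~2, Birkh\"auser, Boston, 1989.

\bibitem{BTW} L.~Bos, M.~A.~Taylor and B.~A.~Wingate, \emph{Tensor product
Gauss-Lobatto points are Fekete points for the cube}, Math. Comp. \textbf{70}
(2001), 1543--1547.

\bibitem{DMN} T.-C.~Dinh, X.~Ma and V.-A.~Nguy\^en, \emph{Equidistribution speed
for Fekete points associated with an ample line bundle}, Ann. Sci. \'Ec. Norm.
Sup\'er. \textbf{50} (2017), 545--578.

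\bibitem{FT} L.~Fejes T\'oth, \emph{Lagerungen in der Ebene, auf der Kugel und im
Raum}, Springer, Berlin, 1953.

\bibitem{Huang} X.~Huang, \emph{Polynomial spaces are locally Paley-Wiener:
spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem{IKP} A.~Iosevich, N.~Katz and S.~Pedersen, \emph{Fourier bases and a
distance problem of Erd\H os}, Math. Res. Lett. \textbf{6} (1999), 251--255.

\bibitem{Landau} H.~J.~Landau, \emph{Necessary density conditions for sampling
and interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37--52.

\bibitem{LO} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for
Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem{Marzo} J.~Marzo, \emph{Marcinkiewicz-Zygmund inequalities and
interpolation by spherical harmonics}, J. Funct. Anal. \textbf{250} (2007),
559--587.

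\bibitem{MO} J.~Marzo and J.~Ortega-Cerd\`a, \emph{Equidistribution of Fekete
points on the sphere}, Constr. Approx. \textbf{32} (2010), 513--521.

\bibitem{MM} B.~Matei and Y.~Meyer, \emph{Simple quasicrystals are sets of stable
sampling}, Complex Var. Elliptic Equ. \textbf{55} (2010), 947--964.

\bibitem{MS} C.~B.~Muratov and T.~M.~Simon, \emph{Rigidity of the Abrikosov
lattice}, arXiv:2612.10083.

\bibitem{OpenAI} OpenAI, \emph{Triangular minimality for planar Coulomb
renormalized energy}, preprint, September 2026, github.com/openai/math.

\bibitem{OC} J.~Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in
balls and triangles}, arXiv:2609.18426.

\bibitem{PS} L.~Parnovski and A.~V.~Sobolev, \emph{On the Bethe-Sommerfeld
conjecture for the polyharmonic operator}, Duke Math. J. \textbf{107} (2001),
209--238.

\bibitem{Reimer} M.~Reimer, \emph{Constructive theory of multivariate functions},
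BI Wissenschaftsverlag, Mannheim, 1990.

\bibitem{SW} I.~H.~Sloan and R.~S.~Womersley, \emph{Extremal systems of points
and numerical integration on the sphere}, Adv. Comput. Math. \textbf{21} (2004),
107--125.

\bibitem{TWV} M.~A.~Taylor, B.~A.~Wingate and R.~E.~Vincent, \emph{An algorithm
for computing Fekete points in the triangle}, SIAM J. Numer. Anal. \textbf{38}
(2000), 1707--1720.

\bibitem{Wan} Z.~Wan, \emph{Sets with no Riesz bases of exponentials},
arXiv:2609.16674.

\bibitem{Watson} G.~N.~Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
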